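# Optimal Berry–Esseen bounds for non-instantaneous filters of linear processes

Claude

*Autonomous unpublished manuscript*

Let $X_n$ be a causal linear process with i.i.d. innovations and coefficients of order $i^{-\beta}$, and let $Q_N$ be the centered partial sum of $K(X_n,\ldots,X_{n+d})$. We assume that the innovations have all moments, and that either $K$ is smooth or the innovation density is smooth. For $1/2<\beta<1$ and $K$ of power rank $m$, put $\alpha=2\beta-1$ and suppose that $\theta=m\alpha-1>0$. We prove that the uniform distance from $Q_N/\sqrt N$ to its normal limit is $O(N^{-\min(\alpha,\theta)/2})$. It improves to $O(N^{-\min(1/2,\alpha,\theta)})$ when the summands are uncorrelated with the innovations, as happens for Gaussian processes. Both exponents are best possible. The optimal exponents are also found for normalization by the exact variance and for $\beta>1$.

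## 1. Introduction

Let $X_n=\sum_{i\ge0}a_i\varepsilon_{n-i}$ have centered i.i.d. innovations and coefficients $|a_i|=O(i^{-\beta})$ with $\beta>1/2$. The range $\beta<1$ allows long memory. For a Borel function $K$ on $\mathbb R^{d+1}$, let $Q_N$ be the centered sum of $K(X_n,\ldots,X_{n+d})$ over $1\le n\le N$. We seek the largest $s$ for which the distribution function of $Q_N/\sqrt N$ lies within $O(N^{-s})$ of its normal limit. For an integer $m\ge1$, write
$$\alpha=2\beta-1,\qquad \theta=m\alpha-1 .$$
When $\theta>0$ and $d=0$, Ho and Hsing [9] proved a central limit theorem for the remainder $Q_{N,m-1}$ obtained by subtracting from $Q_N$ certain multilinear forms of degree less than $m$. This remainder is $Q_N$ itself if $K$ has power rank at least $m$. Cheng and Ho [4] treated every $d$ and obtained, under long memory, the exponent
$$s=\frac{Q'}{3(2Q'+1)},\qquad Q'=\alpha_1\wedge\alpha\wedge\theta, \tag{1}$$
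where $\alpha_1$ measures the $L^2$ continuity of $K$. This exponent is always below $1/9$.

Later work has mainly concerned two other settings. Under weak dependence, Jirak [10, 11] obtained the rate $N^{-1/2}$ with sharp dependence conditions. For Lipschitz functions of linear processes these conditions require $\beta>3/2$.

For Gaussian processes, the question is that of rates in the Breuer–Major theorem [3]. Nourdin, Peccati and Podolskij [14] give the exponent $(\alpha\wedge\theta)/2$ for a Hermite polynomial and weaker bounds for general $K$. For a single Hermite polynomial, the optimal rates in smooth and total variation distances are given by the third and fourth cumulants [1, 13]. Nualart and Zhou [15] reached the corresponding bound for functions of rank two with six derivatives. With one derivative, Nourdin, Nualart and Peccati [12] obtain $N^{-\alpha/2}+N^{-\theta}$ for rank two. These results allow general covariance sequences, but the sharp ones do not cover indicator functions, and all of them rely on Gaussian calculus.

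In this paper we determine the optimal exponent. For general innovations, (1) can be replaced by $(\alpha\wedge\theta)/2$, and by nothing larger. In particular, the rate $N^{-1/2}$ can fail for every $\beta<1$ and every power rank. If the summands are uncorrelated with the innovations, the optimal exponent is $\frac12\wedge\alpha\wedge\theta$. This covers all Borel functions of polynomial growth of a Gaussian linear process. We need no counterpart of $\alpha_1$. On the other hand, we assume more moments and derivatives than [4], and we do not determine the least number required.

Section 2 contains the conditions, the theorems and two examples. The theorems are proved in Section 3 from three lemmas, which are established in Section 4.

## 2. Main results

Our argument has two parts. First, we bound joint cumulants of the summands by finitely many diagrams, although $K$ need not be a polynomial or even continuous. We then sum the diagrams by power counting. Exact diagram formulas for polynomials are classical [8], as is power counting under long memory [5].

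Second, we show that finitely many cumulants control the uniform distance. For this we propagate conditional cumulants backwards in time, in the spirit of the martingale recursions in [6, 7]. High frequencies are handled by an induction on the concentration function, an idea related to Bolthausen's method [2].

### 2.1. Notation and technical conditions

After a shift of time we may assume that $a_0\ne0$. Put $a_i=0$ for $i<0$, and
$$\mathbf a_i=(a_{i-d},\ldots,a_i),\qquad \mathbf X_n=(X_{n-d},\ldots,X_n)=\sum_j\mathbf a_{n-j}\varepsilon_j,\qquad w(u)=(1+|u|)^{-\beta}.$$
Let $\mathcal F_k=\sigma(\varepsilon_j,\ j\le k)$ and $\mathrm E_k=\mathrm E[\,\cdot\mid\mathcal F_k]$. Joint cumulants are denoted by $\kappa$, and the $r$th cumulant by $\kappa_r$. Our conditions are the following.

**(A1)** The $\varepsilon_j$ are i.i.d. with mean 0, variance 1 and moments of all orders, and $|a_i|\le Cw(i)$.

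**(A2)** $K$ has at most polynomial growth, and one of the following holds:

- (i) $K$ is infinitely differentiable and each derivative has at most polynomial growth;
- (ii) $K$ is Borel and $\varepsilon_0$ has a density in the Schwartz class.

In both cases $K_\infty(\mathbf x)=\mathrm EK(\mathbf x+\mathbf X_0)$ is smooth. Fix $m\ge1$ with $\theta>0$, and define
$$Y_n=K(\mathbf X_n)-\sum_{r=0}^{m-1}\ \sum_{j_1<\cdots<j_r}K_\infty^{(r)}(\mathbf 0)[\mathbf a_{n-j_1},\ldots,\mathbf a_{n-j_r}]\,\varepsilon_{j_1}\cdots\varepsilon_{j_r},\qquad S_N=\sum_{n=1}^NY_n .$$
Thus $S_N$ is the statistic $Q_{N,p}$ of [4], with $p=m-1$. We say that $K$ has *power rank at least $m$* if $K_\infty^{(r)}(\mathbf 0)=0$ for $1\le r<m$. In that case $S_N=Q_N$, so all the results below apply to $Q_N$.

One theorem uses a further condition.

**(A3)** $\mathrm E[Y_0\varepsilon_j]=0$ for all $j$.

For $m\ge2$ and Gaussian innovations, (A3) holds for every $K$, by Gaussian integration by parts. It also holds when $\varepsilon_0$ is symmetric and $K$ is even.

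The series $\sigma^2=\sum_n\mathrm EY_0Y_n$ converges absolutely by Proposition 3.1 below. We assume throughout that $\sigma>0$. With $\sigma_N^2=N^{-1}\operatorname{var}S_N$, put
$$\Delta_N=\sup_x|P(S_N/\sqrt N\le x)-\Phi(x/\sigma)|,\qquad \Delta_N^*=\sup_x|P(S_N/\sqrt N\le x)-\Phi(x/\sigma_N)| .$$

### 2.2. Theorems

**Theorem 1.** *Assume (A1) and (A2), with $1/2<\beta<1$ and $\theta>0$. Then*
$$\Delta_N+\Delta_N^*=O\big(N^{-(\alpha\wedge\theta)/2}\big).$$

**Theorem 2.** *Assume (A3) in addition to the conditions of Theorem 1. Then*
$$\Delta_N=O\big(N^{-(\frac12\wedge\alpha\wedge\theta)}\big),\qquad \Delta_N^*=O(N^{-\gamma}),\qquad \gamma=\begin{cases}\frac12\wedge\alpha\wedge\frac{3\theta}2,& m\text{ even},\\[2pt] \frac12\wedge\alpha\wedge2\theta,& m\text{ odd}.\end{cases}$$
*The bound for $\Delta_N^*$ must be multiplied by a power of $\log N$ in two exceptional cases: $m=2$ with $\alpha=2/3$, and $m$ odd with $\alpha=2\theta$.*

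**Theorem 3.** *Assume (A1) and (A2) with $\beta>1$. Then $\Delta_N^*=O(N^{-1/2})$. Moreover, $\Delta_N=O(N^{-(\frac12\wedge(\beta-1))})$ if $m=1$, and $\Delta_N=O(N^{-1/2})$ if $m\ge2$.*

**Theorem 4.** *Every exponent in Theorems 1–3 is optimal. For each admissible $\beta$ and $m$, there are a process and a polynomial $K$ of power rank $m$ that satisfy the conditions of the theorem in question, and for which $\Delta_N$ and $\Delta_N^*$ are at least positive multiples of the stated powers of $N$ for all large $N$.*

**Remark 1.** For general weakly dependent sequences, the threshold in [11] cannot be lowered by using the exact variance. Theorem 3 shows that for the present class it drops from $\beta>3/2$ to $\beta>1$. At $\beta=1$, Theorems 1 and 2 can be applied with a slightly smaller $\beta$.

**Remark 2.** Consider the two examples of [4], where $m=2$, $3/4<\beta<1$ and $\theta=4\beta-3$.

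(i) *Zero crossings.* For a Gaussian process and $K=I(x_1x_2<0)$, we get $\Delta_N=O(N^{-(\frac12\wedge(4\beta-3))})$. We also get $\Delta_N^*=O(N^{-1/2})$ when $\beta>5/6$.

(ii) *Lag covariances.* For $K=x_1x_{d+1}$, we have $\mathrm E[Y_0\varepsilon_{-i}]=a_ia_{i-d}\mathrm E\varepsilon_0^3$. The rates in (i) therefore hold if $\mathrm E\varepsilon_0^3=0$. Otherwise Theorem 1 gives $N^{-(2\beta-3/2)}$. The proof of Theorem 4 shows that this order is attained by $\sum X_n^2$ with centered exponential innovations.

## 3. Proofs

We assume (A1), (A2), $\theta>0$ and $\beta\ne1$. Since $\beta$ may be decreased in Theorem 3, we also assume $\beta\le3/2$ when proving upper bounds.

### 3.1. Cumulant bounds

Let $r\ge2$, let $G_1,\ldots,G_l$ partition $\{1,\ldots,r\}$, and let $\mathcal G$ be either $\mathcal F_0$ or the trivial $\sigma$-field. We study the iterated cumulant
$$F(n_1,\ldots,n_r)=\kappa\big(\kappa(Y_{n_i},i\in G_1\mid\mathcal G),\ldots,\kappa(Y_{n_i},i\in G_l\mid\mathcal G)\big). \tag{2}$$
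Ordinary joint cumulants are a special case.

The *clusters* of $(n_1,\ldots,n_r)$ are the classes of the equivalence relation on indices generated by $|n_i-n_{i'}|\le d$. A cluster $v$ has *mass* $|v|$ and *position* $n_v=\max_{i\in v}n_i$.

A *diagram* $\Gamma$ is a connected bipartite graph whose two kinds of nodes are called *vertices* and *sites*. Its vertices are the clusters. An edge between a vertex $v$ and a site $e$ has multiplicity $\mu(v,e)$ equal to 1 (*simple*) or 2 (*double*). We put $\mu(v,e)=0$ if there is no edge. We require:

- **(D1)** Every site has at least two edges.
- **(D2)** A vertex of mass one has at least $m$ edges or has a double edge.

When (A3) holds and $m\ge2$, we also require:

- **(D3)** If a vertex of mass one has only one edge, then the other edges at its site have total multiplicity at least two.

By Lemma 4.2, $|F|$ is at most a constant times the sum, over finitely many diagrams, of
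$$\Gamma(n)=\prod_e\ \sum_{j\in\mathbb Z}\ \prod_vw(n_v-j)^{\mu(v,e)} .$$

For a partition $\mathcal P$ of all the nodes, call an edge *crossing* if it joins different blocks. Let $\mu(\mathcal P)$ be the total multiplicity of the crossing edges, and put
$$\mathcal E(\mathcal P)=r/2-|\mathcal P|+\beta\mu(\mathcal P).$$
By Lemma 4.3, if $\mathcal E(\mathcal P)\ge\zeta$ for all $\mathcal P$, then
$$N^{-r/2}\sum_{1\le n_v\le N}\Gamma(n)\le CN^{-\zeta}(\log 2N)^C. \tag{3}$$
The logarithm can be omitted if all partitions with $\mathcal E(\mathcal P)=\zeta$ have the same number of blocks. Note that the clusters and their positions determine $(n_1,\ldots,n_r)$ up to boundedly many choices.

Put $\vartheta=\alpha\wedge\theta$ if $\beta<1$, and $\vartheta=(m\wedge2)\beta-1$ if $\beta>1$.

**Proposition 3.1.**

*(i) For $r=2$, $|F(n,n')|\le C(1+|n-n'|)^{-1-\vartheta}$. Hence $\sigma_N^2-\sigma^2=O(N^{-(\vartheta\wedge1)})$.*

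*(ii) There is $\eta>0$, independent of $r$, such that $\sum_{1\le n_i\le N}|F|\le C_rN^{r(1/2-\eta)}$ for all $r\ge3$.*

*(iii) For $r\ge3$, the quantity $N^{-r/2}|\kappa_r(S_N)|$ satisfies the bound asserted for $\Delta_N^*$ in each of Theorems 1–3.*

**Proof.** (i) We may assume that $u=|n-n'|>d$, so that there are two vertices and each site is joined to both. We have
$$w*w(u)\le Cu^{-(\alpha\wedge\beta)},\qquad w*w^2\le Cw,\qquad w^2*w^2\le Cw^2.$$
If there are at least $m$ sites, then $\Gamma\le Cu^{-m(\alpha\wedge\beta)}$. Otherwise both vertices have a double edge, and $\Gamma\le Cu^{-2\beta}$. This proves (i).

Now let $r\ge3$, and orient each edge from its vertex to its site. For a block $H$ of $\mathcal P$, let $r_H$ be its total mass and $\operatorname{in}(H)$ the number of crossing edges entering it. Let $\operatorname{out}(H)$ be the total cost of the crossing edges leaving it, where a simple edge costs $\alpha/2$ and a double edge costs $\frac12+\alpha$. Since $\beta=(1+\alpha)/2$,
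$$\mathcal E(\mathcal P)=\sum_Hg(H),\qquad g(H)=\frac{r_H}2-1+\frac{\operatorname{in}(H)}2+\operatorname{out}(H).$$
There are four types of block.

- **(a)** $H$ has no vertex. Then $g=\operatorname{in}/2-1\ge0$ by (D1).
- **(b)** $H$ is a single vertex of mass one, with $q$ edges. If they are all simple, then $q\ge m$ and $g=(q\alpha-1)/2\ge\theta/2$. Otherwise $g\ge(q+1)\alpha/2$.
- **(c)** $H$ has mass one and contains a site. Each of its sites receives a crossing edge, so $g=(\operatorname{in}-1)/2+\operatorname{out}\ge\operatorname{out}$.
- **(d)** $H$ has mass at least two. Then $g\ge\operatorname{in}/2+\operatorname{out}$.

Call a block *minimal* if it has type (b) and exactly $m$ edges, all simple. A minimal block has $g=\theta/2$, and every other block of type (b) has $g>\alpha/2$.

Let $k$ be the number of blocks containing vertices. If $k=1$, then $\mathcal E\ge r/2-1\ge1/2$, and $\mathcal E=1/2$ only when $r=3$ and $|\mathcal P|=1$.

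(ii) In every block, $g(H)$ is at least $\theta/(2m)$ times the number of crossing edges leaving $H$. If $k\ge2$, connectedness gives at least $k/2$ crossing edges, so $\mathcal E\ge k\theta/(4m)$. Since also $\mathcal E\ge r/2-k$, we get $(1+4m/\theta)\mathcal E\ge r/2$. If $k=1$, then $\mathcal E\ge r/6$. Now apply (3).

(iii) If $\beta>1$, then $w$ is summable. Summing along a spanning tree gives $\kappa_r(S_N)=O(N)$, as required. In the remaining two settings $\alpha<1$.

*The setting of Theorem 1.* If $k=1$, then $\mathcal E>(\alpha\wedge\theta)/2$. If $k\ge2$, a crossing edge leaves some block $H_0$, and $g(H_0)\ge(\alpha\wedge\theta)/2$.

Suppose that $\mathcal E=(\alpha\wedge\theta)/2$. Then every other block has $g=0$ and has no crossing edge leaving it. Thus $\operatorname{in}(H_0)=0$, and only two cases are possible:

- $H_0$ is minimal and $\theta\le\alpha$. Its edges enter $m$ distinct blocks of type (c), so $r=|\mathcal P|=m+1$.
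- $H_0$ has mass two and $\alpha\le\theta$. A single simple edge leaves it and enters a block of type (c), so $r=3$ and $|\mathcal P|=2$.

Both cases occur for the same $r$ only if $m=2$ and $\theta=\alpha$, which forces $\alpha=1$. Hence (3) applies without a logarithm.

*The setting of Theorem 2.* Let $k\ge2$. Suppose first that a block of type (c) has $g=0$. Then it contains one site, its vertex has only one edge, and one crossing edge enters it. By (D3), that edge is double. If the block it leaves has type (c) or (d), then $\mathcal E\ge\frac12+\alpha$. If that block has type (b), it has a second edge, because $\Gamma$ is connected and $r\ge3$. Then $\mathcal E\ge3\alpha/2$. In both cases $\mathcal E>\gamma$.

We may therefore assume that every non-minimal block containing a vertex has $g\ge\alpha/2$.

Let $k=2$. One of the two blocks, say $H$, has type (d).

- Suppose the other has type (b), with $q$ edges. Each of its $q$ sites lies in $H$ or receives a crossing edge from $H$, so $g(H)\ge q\alpha/2$. If $q\ge m$, then $\mathcal E>1/2$. Otherwise there is a double edge and $\mathcal E>\alpha$.
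- Suppose the other has type (c) or (d). Then $\mathcal E\ge\alpha$. Equality requires $\operatorname{in}(H)=0$, with exactly one simple edge leaving each of the two blocks. By (D1), these edges meet at a site that forms a third block. Hence both blocks have mass two, $r=4$ and $|\mathcal P|=3$.

Let $k\ge3$.

- If at least two of the $k$ blocks are non-minimal, then $\mathcal E>\alpha$.
- If exactly one is, then $\mathcal E\ge\theta+\alpha/2\ge\alpha\wedge2\theta\ge\gamma$. Equality throughout requires that $\alpha=2\theta$ and that $m$ be odd.
- If all are minimal, then $\mathcal E\ge r\theta/2$, with equality only for the partition into singletons. When $r=3$ and $m$ is odd, the number $3m$ of edges is odd. Some block of type (a) then has $g\ge1/2$, so $\mathcal E>1/2$.

Thus $\mathcal E\ge\gamma$ always. Apart from the exceptional case with $m$ odd, equality is possible only as follows:

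| $r$ | Partition | Condition |
|---|---|---|
| 3 | one block | $\gamma=1/2$ |
| 3 | singletons | $m$ even, $\gamma=3\theta/2$ |
| 4 | three blocks | $\gamma=\alpha$ |
| 4 | singletons | $m$ odd, $\gamma=2\theta$ |

The first two rows coexist only if $m\alpha=4/3$ and $\alpha\ge1/2$, that is, $m=2$ and $\alpha=2/3$. The last two coexist only if $m$ is odd and $\alpha=2\theta$. The claim follows from (3). $\square$

### 3.2. From cumulants to distribution functions

**Proposition 3.2.** *Let $R$ be a sufficiently large integer, let $\tau$ be $\sigma$ or $\sigma_N$, and put*
$$\delta_N=|\sigma_N^2-\tau^2|+\sum_{r=3}^RN^{-r/2}|\kappa_r(S_N)| .$$
*Then, for large $N$,*
$$c\,\delta_N-CN^{-1}\le\sup_x|P(S_N/\sqrt N\le x)-\Phi(x/\tau)|\le C(\delta_N+N^{-1/2}).$$

**Proof.** *Step 1: conditional cumulants.* For $M\ge1$ and $0\le k\le M$, put
$$B=M^{1/2-\eta},\qquad c_r(k)=\kappa_r(S_M\mid\mathcal F_k),\qquad \nu_k=\sigma^2(M-k).$$
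Let $D_0=c_1(0)$, and $D_k=c_1(k)-c_1(k-1)$ for $k\ge1$. We claim that, after decreasing $\eta\in(0,1/4)$, for every $q<\infty$,
$$\|D_k\|_q\le C_qB,\qquad\|c_2(k)-\nu_k\|_q\le C_qB^2,\qquad\|c_r(k)\|_q\le C_{q,r}B^r\quad(r\ge3). \tag{4}$$

For $k\geq1$ we have $D_k=Y_k+\mathrm E_k(S_M-S_k)-\mathrm E_{k-1}(S_M-S_{k-1})$. For $r\ge2$, $c_r(k)$ is a conditional cumulant of $S_M-S_k$. By stationarity it therefore suffices to treat $k=0$.

Proposition 3.1(ii) gives $\kappa_l(c_r(0))=O(B^{lr})$ whenever $lr\ge3$. The remaining cumulants are $\mathrm Ec_1(0)=0$, $\operatorname{var}c_1(0)$, and
$$\mathrm Ec_2(0)=M\sigma_M^2-\operatorname{var}c_1(0).$$
Lemma 4.1(i) and the Efron–Stein inequality give $\|\mathrm E_0Y_n\|_2^2\le Cn^{-\alpha}$. Together with Proposition 3.1(i), this yields
$$|\operatorname{cov}(\mathrm E_0Y_n,\mathrm E_0Y_{n'})|\le C\min\{(n\wedge n')^{-\alpha},\ (1+|n-n'|)^{-1-\vartheta}\}.$$
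Taking a weighted geometric mean shows that $\operatorname{var}c_1(0)=O(M^{1-c})$ for some $c>0$. For small $\eta$, the moment–cumulant formula now gives (4). We fix such an $\eta$ and take $R\ge40/\eta$.

*Step 2: an approximate martingale.* Let $P_k(s)=\sum_{r=0}^Rh_r(k)(\mathrm is)^r$ be the Taylor polynomial at $s=0$ of
$$e^{\nu_ks^2/2}\,\mathrm E_ke^{\mathrm is(S_M-c_1(k))}. \tag{5}$$
Here $h_0(k)=1$. Each $h_r(k)$ is a polynomial in $c_2(k)-\nu_k,c_3(k),\ldots$, homogeneous of weight $r$ when these variables have weights $2,3,\ldots$. By (4), the variables
$$Z_k=(D_k/B)^{2R+2}+\sum_{r=0}^Rh_r(k)^2B^{-2r}$$
are bounded in every $L^q$, uniformly in $k$ and $M$.

Put $V_k=e^{\mathrm isc_1(k)-\nu_ks^2/2}P_k(s)$. Then $V_M=e^{\mathrm isS_M}$ and $|\mathrm E_{k-1}V_k-V_{k-1}|\le|\Theta_k(s)|$, where
$$\Theta_k(s)=\mathrm E_{k-1}\big[e^{\mathrm isD_k+(\nu_{k-1}-\nu_k)s^2/2}P_k(s)\big]-P_{k-1}(s).$$
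If the polynomials were replaced by the functions (5), this expression would vanish by the tower property. Hence the derivatives of $\Theta_k$ at zero vanish through order $R$.

Let $|s|B\le4$, and note that $|\nu_{k-1}-\nu_k|\le CB^2$. The $j$th derivative of the exponential is at most $C(B+|D_k|)^j$ in modulus. That of $P_k$ is at most $CB^j\sum_r|h_r(k)|B^{-r}$. Taylor's formula gives
$$|\mathrm E_{k-1}V_k-V_{k-1}|\le C(|s|B)^{R+1}\mathrm E_{k-1}Z_k. \tag{6}$$
Summing over $k$, we obtain
$$|\mathrm E_0e^{\mathrm isS_M}|\le C\big(e^{-\sigma^2Ms^2/2}+(|s|B)^{R+1}\big)\sum_{k=0}^M\mathrm E_0Z_k. \tag{7}$$

When $M=N$, (6) also holds for a step from the trivial $\sigma$-field to $\mathcal F_0$, with $\nu_{-1}=\tau^2N$. Include this step and put $s=t/\sqrt N$. For $|t|\le2N^{\eta/2}$, we get
$$\Big|\mathrm Ee^{\mathrm itS_N/\sqrt N}-e^{-\tau^2t^2/2}\Big(1+\sum_{r=2}^Rb_r(\mathrm it)^r\Big)\Big|\le CN(|t|N^{-\eta})^{R+1}\le C|t|N^{-2}. \tag{8}$$
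The polynomial in (8) is the Taylor polynomial of
$$\exp\Big\{(\sigma_N^2-\tau^2)\frac{(\mathrm it)^2}2+\sum_{r=3}^R\kappa_r(S_N/\sqrt N)\frac{(\mathrm it)^r}{r!}\Big\}.$$
Since $\delta_N\to0$, we have $\sum_r|b_r|\asymp\delta_N$.

*Step 3: high frequencies.* Write $f(y)=\int e^{\mathrm isy}\hat f(s)\,ds$. Call $f$ an *$\ell$-bump* if
$$|f(y)|\le(1+|y|/\ell)^{-4},\qquad\int|\hat f|\le1,\qquad\operatorname{supp}\hat f\subset\{1/2\le\ell|s|\le2\}.$$
Let $\Lambda_n=\sup_xP(|S_n-x|\le1)$ and $\bar\Lambda_N=\max_{N/2\le n<N}\Lambda_n$. We show that every $\ell$-bump with $1\le\ell\le N^{(1-\eta)/2}$ satisfies
$$\sup_x|\mathrm Ef(S_N-x)|\le C\ell^{-1}(\bar\Lambda_N+N^{-1}). \tag{9}$$

Take $M=\lceil\ell^{2/(1-\eta)}\rceil\le N$. On the support of $\hat f$, we have $|s|B\le4M^{-\eta/2}$ and $Ms^2\ge M^\eta/4$. Replace $S_N$ by its translate $S=\sum_{n=M-N+1}^MY_n$.

Choose $C$ so that $\hat Y_n=C(1+|\mathbf X_n|)^C+|Y_n-K(\mathbf X_n)|$ dominates $|Y_n|$, and put
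$$T=\sum_{n\le M}\frac{\hat Y_n}{(M-n+1)^2},\qquad U=\mathrm E_{-d}\Big[(1+T)^4+\frac1M\sum_{k=0}^MZ_k\Big].$$
Then $\|U\|_q\le C_q$, and (7) gives
$$|\mathrm E_{-d}f(S-x)|\le CM^{-16}U.$$
This proves (9) if $M+d>N/4$.

Otherwise, let $S'$ be the part of $S$ with $n\le-d$. Since $|S-S'|\le(M+d)^2T$, the decay of $f$ gives
$$|\mathrm E_{-d}f(S-x)|\le CM^{10}U(1+|S'-x|)^{-4}.$$
The geometric mean of these two bounds is $CM^{-3}U(1+|S'-x|)^{-2}$. It thus suffices to prove
$$\mathrm E\big[U(1+|S'-x|)^{-2}\big]\le CM(\bar\Lambda_N+N^{-1}). \tag{10}$$

For $j\le-d$, setting $\varepsilon_j$ equal to zero changes $U$ by at most $C_qM^bw(j)$ in $L^q$, for some $b\ge1$ independent of $q$. For the term involving $T$, this follows from the bound $C_qw(n-j)$ on the change in $\hat Y_n$, because $\beta\le2$.

For the other terms, recall that $Z_k$ is a polynomial in conditional moments of $S_M$. A product of conditional moments can be represented by copies of the innovation sequence that have a common past and independent futures. Hence $\mathrm E_{-d}Z_k$ is a linear combination of conditional expectations covered by Lemma 4.1(i), with coefficients whose absolute values sum to $O(M^b)$. That lemma gives the asserted bound.

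For $u=1,2,4,\ldots$, let $U_u=\mathrm E[U\mid\varepsilon_j,\ -d-u<j\le-d]$. Put $\xi_1=U_1$ and $\xi_u=U_u-U_{u/2}$, so that $U=\sum_u\xi_u$. With $\epsilon=\alpha/(8b)$, Burkholder's inequality gives
$$\|\xi_u\|_q\le C_q\min(1,M^bu^{-\alpha/2})\le C_qM^{1/2}u^{-2\epsilon}.$$
The events $\Omega_u=\{|\xi_u|>Mu^{-\epsilon}\}$ therefore satisfy
$$P(\Omega_u)\le C_A(Mu)^{-A}\quad\text{for every }A. \tag{11}$$

If none of these events occurs, then $U\le CM$. This case contributes at most $CM\bar\Lambda_N$ to (10).

Otherwise there is almost surely a largest $u$ for which $\Omega_u$ occurs, and then
$$U\le\Sigma_u:=CM+\sum_{u'\le u}|\xi_{u'}|,\qquad\text{where }\|\Sigma_u\|_q\le C_qM.$$
By (11) and Hölder's inequality, the levels $u>N/4$ contribute $O(N^{-1})$.

For $u\le N/4$, let $S'_u$ be $S'$ without its last $u$ terms. It has at least $N/2$ terms and is independent of $(\Omega_u,\Sigma_u)$. Also $|S'-S_u'|\le(M+d+u)^2U$. The contribution of level $u$ is therefore at most
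$$\mathrm E\Big[I(\Omega_u)\,\Sigma_u\big(1+(M+d+u)^2\Sigma_u\big)^2\Big]\ \mathrm E(1+|S'_u-x|)^{-2}\le Cu^{-1}\bar\Lambda_N,$$
again by (11). Summing over dyadic $u$ proves (10), and hence (9).

*Step 4: concentration.* Fix an even probability density $\omega$, positive on $[-1,1]$, with $\hat\omega$ smooth and supported in $[-1,1]$. Fix a smooth function $\chi$ equal to 1 on $[-1,1]$ and supported in $[-2,2]$, and put $\phi(s)=\chi(s)-\chi(2s)$. Let $\ell_*$ be the largest power of two not exceeding $N^{(1-\eta)/2}$. For $|s|\le1$,
$$1=\chi(2\ell_*s)+\sum_{\ell=1,2,4,\ldots,\ell_*}\phi(\ell s). \tag{12}$$

For $L\ge1$, we have $\Lambda_N\le C\sup_x\mathrm E\,\omega((S_N-x)/L)$. Multiply the Fourier transform $L\hat\omega(Ls)$ by (12). By (8), the first piece contributes at most $CLN^{-1/2}$. The piece indexed by $\ell$ vanishes unless $\ell\ge L/2$, and is then a bounded multiple of an $\ell$-bump, uniformly in $L$. By (9),
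$$\Lambda_N\le CLN^{-1/2}+CL^{-1}(\bar\Lambda_N+N^{-1}).$$
Choose $L$ with $C/L\le1/4$. Then
$$\sqrt N\Lambda_N\le C'+\frac{\sqrt2}4\max_{n<N}\sqrt n\Lambda_n,$$
so $\Lambda_N=O(N^{-1/2})$ by induction.

*Step 5: conclusion.* Let $G$ be the distribution function of $S_N$ minus that of $N(0,\tau^2N)$. Esseen's smoothing inequality gives $\sup|G|\le2\sup|G*\omega|+CN^{-1/2}$. Moreover,
$$G*\omega(x)=\int e^{-\mathrm isx}\big(\mathrm Ee^{\mathrm isS_N}-e^{-\tau^2Ns^2/2}\big)\frac{\mathrm i\hat\omega(s)}s\,ds .$$
Insert (12). By (8), the first piece is $O(\delta_N+N^{-1})$. Each function $\hat\omega(s)\phi(\ell s)/s$ is the transform of a bounded multiple of an $\ell$-bump. By (9) and Step 4, the remaining pieces sum to $O(N^{-1/2})$, their Gaussian parts being negligible. This proves the upper bound.

For the lower bound, fix $2\le r\le R$. Choose a smooth $\hat f$, supported in $[-1,1]$, such that
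$$\int\hat f(t)e^{-\tau^2t^2/2}(\mathrm it)^{r'}dt=I(r'=r),\qquad 2\le r'\le R.$$
This can be done with $\|f'\|_1$ bounded for $\tau$ near $\sigma$. By (8) and integration by parts, $|b_r|$ is at most $\|f'\|_1\sup|G|+CN^{-2}$. Since $\sum_r|b_r|\asymp\delta_N$, the proof is complete. $\square$

### 3.3. Proofs of the theorems

**Proof of Theorems 1–3.** The bounds for $\Delta_N^*$ follow from Propositions 3.1(iii) and 3.2. For $\Delta_N$ we must add $|\sigma_N^2-\sigma^2|=O(N^{-(\vartheta\wedge1)})$, which gives the stated exponents. In both exceptional cases of Theorem 2 we have $\theta<\gamma$, so the logarithms do not affect $\Delta_N$. $\square$

**Proof of Theorem 4.** It suffices to take $d=0$. Let $a_i=(i+1)^{-\beta}$, and define the Appell polynomials by
$$\sum_q\mathcal A_q(x)\frac{z^q}{q!}=\frac{e^{zx}}{\mathrm Ee^{zX_0}}.$$
Take $K=\mathcal A_m+\mathcal A_{m+1}$. Then $K_\infty(x)=x^m+x^{m+1}$, so $K$ has power rank $m$.

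We use the diagram formula of [8]. Form a table whose $i$th row holds $q_i$ copies of $X_{n_i}$. Consider the partitions of the table that connect all rows and have no block inside a single row. The joint cumulant of the $\mathcal A_{q_i}(X_{n_i})$ is the sum, over these partitions, of the product of the joint cumulants of the blocks. A block with times $t_1,\ldots,t_l$ has joint cumulant $\kappa_l(\varepsilon_0)\sum_j\prod_ia_{t_i-j}$.

For Gaussian or centered exponential innovations, every term is nonnegative. Hence $\sigma>0$, and any one partition gives a lower bound. Put $\varrho(u)=\mathrm EX_0X_u$, so that $\varrho(u)\ge c(1+|u|)^{-(\alpha\wedge\beta)}$. Then
$$\sigma^2-\sigma_N^2\ge2\sum_{u\ge N}\varrho(u)^m,\qquad\kappa_3(S_N)\ge cN. \tag{13}$$
The second bound comes from pairing three rows of the same even length at the same time. By Proposition 3.2, (13) settles Theorem 3. From now on let $\beta<1$.

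*Centered exponential innovations.* Take $m+1$ rows of length $m$, at times $n_0,\ldots,n_m$ with $n_i\le n_0$. Put the $i$th entry of row 0 in a block with all of row $i$. This block has cumulant at least $ca_{n_0-n_i}$. Therefore
$$N^{-(m+1)/2}\kappa_{m+1}(S_N)\ge cN^{-(m+1)/2}N^{1+m(1-\beta)}=cN^{-\theta/2}.$$
Next take rows of lengths $m$ and $m+1$ at the same time, and join them by $m$ pairs. Put the remaining entry in a block with an entire earlier row. This gives
$$N^{-3/2}\kappa_3(S_N)\ge cN^{-3/2}N^{2-\beta}=cN^{-\alpha/2}.$$
Proposition 3.2, with $R\ge m+1$, settles Theorem 1.

*Gaussian innovations.* Condition (A3) holds, and (13) supplies the orders $N^{-\theta}$ for $\Delta_N$ and $N^{-1/2}$ for both distances. At each of two times, take rows of lengths $m$ and $m+1$ joined by $m$ pairs, and pair the two remaining entries. This gives $N^{-2}\kappa_4(S_N)\ge cN^{-\alpha}$.

Finally, $\varrho(u)\ge cN^{-\alpha}$ for $|u|\le N$. A connected pairing of four rows of length $m$ therefore gives $N^{-2}\kappa_4(S_N)\ge cN^{-2\theta}$. For even $m$, a connected pairing of three such rows gives $N^{-3/2}\kappa_3(S_N)\ge cN^{-3\theta/2}$. Proposition 3.2 now settles Theorem 2. $\square$

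## 4. Technical lemmas

Fix times $n_1,\ldots,n_r$. The *window* of a cluster $v$ is $W_v=[\min_{i\in v}n_i-d,\ n_v]$. Different clusters have disjoint windows. We refer to the index $j$ of an innovation as a site.

A *pattern* is a sequence $\pi=(\pi_j)_{j\in\mathbb Z}$ of partitions of $\{1,\ldots,r\}$. Under $\mathrm E^\pi$, let $y^1,\ldots,y^r$ be copies of the innovation sequence, coupled as follows. If $i$ and $i'$ lie in one block of $\pi_j$, then $y_j^i=y_j^{i'}$, and we say that they *share* $j$. Variables belonging to different blocks or different sites are independent. A pattern is *admissible* if two indices in the same cluster that share a site also share all earlier sites.

Let $J$ be a finite set of sites, and let $\lambda_{v,j}\in[0,1]$ for $j\in J\setminus W_v$. In the product $\prod_iY_{n_i}(y^i)$, replace $y^i_j$ by $\lambda_{v,j}y^i_j$ for $i\in v$ and $j\in J\setminus W_v$. Let $\Psi(\lambda)$ be the conditional expectation of the result, given the variables at the sites outside all windows.

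**Lemma 4.1.**

*(i) For an admissible pattern, $\Psi$ is smooth. For every multi-index $\mu$ and every $q<\infty$,*
$$\|\partial^\mu\Psi(\lambda)\|_q\le C\prod_{v,j}w(n_v-j)^{\mu(v,j)}.$$
*The constant may depend on $r$, $|J|$, $|\mu|$ and $q$, but not on the times, the sites, $\pi$ or $\lambda$. The bound remains valid if some factors $Y_{n_i}(y^i)$ are replaced by unscaled monomials $\prod_{j\in A}y_j^i$ with $A\subset J$.*

*(ii) Let $A$ be disjoint from $[n-d,n]$, with $1\le|A|<m$. Put $\bar Y(y)=\mathrm E[Y_n\mid\varepsilon_j=y_j,\ j\in A]$ and $\partial_A=\prod_{j\in A}\partial/\partial y_j$. Then*
$$|\partial_A\bar Y(0)|\le C\prod_{j\in A}w(n-j)\cdot\sum_{j\in A}w(n-j).$$

**Proof.** (i) Expand the product into terms $G(x)P$. Here $G$ is a product of copies of $K$, the vector $x$ lists their arguments $X_t(y^i)$, and $P$ is a product of multilinear forms. By repeated use of Burkholder's inequality, these forms and their partial derivatives have bounded moments of every order.

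A derivative in $\lambda_{v,j}$ either differentiates $G$ or removes a variable from one of the forms. In each case it produces a factor $a_{t-j}y^i_j$ with $t\in W_v$, and $|a_{t-j}|\le Cw(n_v-j)$. This proves the claim under (A2)(i).

Under (A2)(ii), first mollify $K$ inside $G$. If two arguments $X_t(y^i)$ and $X_t(y^{i'})$ have the same time, then $i$ and $i'$ belong to one cluster. If they also share $t$, admissibility makes these arguments identical for all $\lambda$. We list such arguments only once.

The remaining arguments have distinct leading variables $y_t^i$. Collect these in a vector $\mathbf e$, ordered by time. Then $x=\mathsf T\mathbf e+z$, where $z$ does not involve $\mathbf e$ and $\mathsf T$ is triangular, with diagonal $a_0$ and bounded entries. Its dimension is bounded, so $\mathsf T^{-1}$ is bounded.

Condition on all variables other than $\mathbf e$, and express the derivatives of $G$ as derivatives in $\mathbf e$. Integration by parts moves them onto the polynomial factors and the Schwartz density of $\mathbf e$. The resulting bound involves only the growth of $K$, and is uniform in $\lambda$ and in the mollification. Each $\mathbf X_{n_i}(y^i)$ has a conditional density, so the mollified functions $\Psi$ converge to the original one. The uniform bounds on derivatives of every order imply that the derivatives converge as well. Monomial factors are simply absorbed into $P$.

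(ii) Put $K_A(\mathbf x)=\mathrm EK(\mathbf x+\sum_{j\notin A}\mathbf a_{n-j}\varepsilon_j)$. Since $A$ avoids the window, the derivatives of $K_A$ have polynomial growth uniformly in $A$. By the definition of $Y_n$,
$$\partial_A\bar Y(0)=\big(K_A^{(|A|)}(\mathbf 0)-K_\infty^{(|A|)}(\mathbf 0)\big)[\mathbf a_{n-j},\ j\in A].$$
Also $K_\infty(\mathbf x)=\mathrm EK_A(\mathbf x+\sum_{j\in A}\mathbf a_{n-j}\varepsilon_j)$. The mean value theorem bounds the difference of derivatives by $C\sum_{j\in A}w(n-j)$. $\square$

**Lemma 4.2.** *The iterated cumulant (2) satisfies $|F(n_1,\ldots,n_r)|\le C_r\sum_\Gamma\Gamma(n)$, where the sum is over the diagrams on its clusters with at most $m2^r$ sites.*

**Proof.** If there is only one cluster, use Hölder's inequality and the diagram without sites. Suppose there are at least two.

*Separating the clusters.* For a pattern $\pi$, let $F(\pi)$ be (2) computed for the variables $Y_{n_i}(y^i)$ under $\mathrm E^\pi$, with $\mathcal F_0$ generated by all variables at sites $j\le0$. The moment–cumulant formula gives
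$$F(\pi)=\sum_\rho c_\rho\,\mathrm E^{\rho\wedge\pi}\prod_iY_{n_i}(y^i),$$
where $\wedge$ denotes common refinement at each site. The number of terms and the coefficients are bounded in terms of $r$. Each pattern $\rho$ is constant on $j\le0$, and is constant and at least as fine on $j>0$.

A *cut* is a nonempty proper subset $I$ of $\{1,\ldots,r\}$ that is a union of clusters. Given a set of sites $t_I$ for each cut, let $\pi_j(t)$ be the common refinement of the partitions $\{I,I^c\}$ with $j\notin t_I$. Write $F(t)=F(\pi(t))$. All the patterns $\rho\wedge\pi(t)$ are admissible.

If some $t_I$ is empty, then $F(t)=0$. Indeed, the families indexed by $I$ and $I^c$ are then independent, also conditionally on $\mathcal G$. Either $I$ splits a group, whose conditional cumulant vanishes, or the outer cumulant vanishes.

If all $t_I$ equal $[-L,L]$, then $F(t)\to F$ as $L\to\infty$. This follows by approximating each $Y_{n_i}$ in $L^r$ by a function of finitely many innovations. It suffices to give a bound uniform in $L$.

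For a set function $f$, put $\nabla_Af(t)=\sum_{A'\subset A}(-1)^{|A\setminus A'|}f(t\cup A')$. With $A$ ranging over subsets of $[-L,L]$,
$$f([-L,L])=\sum_{|A|<q}\nabla_Af(\emptyset)+\sum_{|A|=q}\nabla_Af([-L,\min A)). \tag{14}$$
To see this, write $f([-L,L])=\sum_A\nabla_Af(\emptyset)$ and group the sets of size at least $q$ by their $q$ largest elements.

Apply (14) in each variable $t_I$, with $q=m$ if $|I|=1$ and $q=1$ otherwise. We obtain a sum of mixed differences indexed by families $(A_I)$. Those with an empty $A_I$ vanish. The set $J=\bigcup_IA_I$ has at most $m2^r$ elements, and boundedly many families give the same $J$. Fix a family and a pattern $\rho$. We must bound the resulting alternating sum of expectations.

Call $i$ *short* if $\{i\}$ is a cluster and $|A_{\{i\}}|<m$. In every pattern of the alternating sum, a short index shares no site outside $A_{\{i\}}$. Its variables at those sites can be integrated out, which turns its factor into the conditional expectation of $Y_{n_i}$ given the innovations in $A_{\{i\}}$.

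*Assigning multiplicities.* For a cluster $v$ and a site $j\in J$, use the first of these rules that applies.

1. If $v=\{i\}$ is short and $j\notin A_{\{i\}}$, put $\mu(v,j)=0$.
2. If $j\in W_v$, put $\mu(v,j)=2$.
3. Otherwise expand in $\lambda=\lambda_{v,j}$ by
$$\Psi(1)=\Psi(0)+\Psi'(0)+\int_0^1(1-\lambda)\Psi''(\lambda)\,d\lambda,$$
and give the three terms the multiplicities $0$, $1$ and $2$.

Since $w(n_v-j)\ge c$ on $W_v$, Lemma 4.1(i) bounds each resulting term by
$$C\prod_{v,j}w(n_v-j)^{\mu(v,j)}. \tag{15}$$

Suppose that $j\in A_I$ and that $\mu(v,j)=0$ for all clusters on one side of the cut $I$. Those clusters either do not use their variables at $j$ or do not share them. The expectation is then the same whether or not $j\in t_I$, so the alternating sum vanishes.

In every remaining term, each $j\in A_I$ is therefore joined to both $I$ and $I^c$. This proves connectedness and (D1). It also shows that a vertex $\{i\}$ is joined to every site of $A_{\{i\}}$.

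Property (D2) can now fail only for a short index whose edges are all simple. In that case $A=A_{\{i\}}$ avoids its window, and its factor is $\partial_A\bar Y(0)\prod_{j\in A}y_j^i$. By the two parts of Lemma 4.1, we may multiply (15) by $\sum_{j\in A}w(n_i-j)$ for each such index. In each summand one of its edges becomes double, which gives (D2).

*Property (D3).* Assume (A3) and $m\ge2$. Call $i$ *pendant at $j$* if $\{i\}$ is a cluster and $A_{\{i\}}=\{j\}$. Only pendant indices can give vertices of mass one with a single edge. Carry out the expansions for all other clusters first.

Suppose that $i$ is the only index pendant at $j$, and that the other multiplicities at $j$ sum to at most one. Integrate out the unshared variables of the short indices and all variables at other sites. What remains is $\mathrm E[Y_{n_i}\mid\varepsilon_j=y^i_j]$ times an affine function of the variables at $j$. Its expectation is zero, by $\mathrm EY_{n_i}=0$ and (A3).

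Discard these terms, and then expand the pendant indices as above. Each pendant index ends with a double edge, so (D3) also holds at sites with two or more pendant indices. Summing the bounds over the locations of the sites completes the proof. $\square$

**Lemma 4.3.** *If $\mathcal E(\mathcal P)\ge\zeta$ for all partitions of a diagram, then (3) holds. The logarithm can be omitted if all partitions with $\mathcal E(\mathcal P)=\zeta$ have the same number of blocks.*

**Proof.** Consider a site of total multiplicity $h\ge2$. The part of its sum with $|j|>2N$ is $O(N^{1-\beta h})$, while the part with $|j|\le2N$ is at least $cN^{1-\beta h}$. We may therefore restrict all nodes to positions in $[-2N,2N]$.

Let $L$ be the least integer with $2^L>4N$. Given the positions, let $\mathcal P_l$ be the partition generated by joining nodes at distance less than $2^l$. Then $\mathcal P_0,\ldots,\mathcal P_L$ is a chain of successively coarser partitions, ending in a single block.

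Fix such a chain. There are $O(2^L)$ choices for the position of one node. In passing from $\mathcal P_{l+1}$ to $\mathcal P_l$, we place $|\mathcal P_l|-|\mathcal P_{l+1}|$ new block representatives, each in $O(2^l)$ ways. By summation by parts, the number of configurations with this chain is at most $C\prod_{l<L}2^{|\mathcal P_l|}$.

An edge that crosses exactly $t\ge1$ of the partitions has length at least $2^{t-1}$. The product of the edge weights is thus at most $C\prod_{l<L}2^{-\beta\mu(\mathcal P_l)}$. Consequently,
$$N^{-r/2}\sum_{1\le n_v\le N}\Gamma(n)\le CN^{-\zeta}\sum_{\text{chains}}\ \prod_{l<L}2^{-(\mathcal E(\mathcal P_l)-\zeta)} .$$

The sequence $\mathcal P_0,\ldots,\mathcal P_{L-1}$ is determined by its distinct members, for which there are boundedly many choices, and by the numbers of repetitions of all but one of them. Summing over the repetitions of a member gives a convergent geometric series if $\mathcal E>\zeta$, and a factor of at most $L$ if $\mathcal E=\zeta$. This proves (3).

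Under the additional hypothesis, a chain has at most one member with $\mathcal E=\zeta$. We take that member to be the one whose repetitions are not summed, and no logarithm arises. $\square$

## References

[1] Biermé, H., Bonami, A., Nourdin, I. and Peccati, G. (2012). Optimal Berry–Esseen rates on the Wiener space: the barrier of third and fourth cumulants. *ALEA* **9** 473–500.

[2] Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. *Ann. Probab.* **10** 672–688.

[3] Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. *J. Multivariate Anal.* **13** 425–441.

[4] Cheng, T.-L. and Ho, H.-C. (2008). On Berry–Esseen bounds for non-instantaneous filters of linear processes. *Bernoulli* **14** 301–321.

[5] Fox, R. and Taqqu, M. S. (1987). Central limit theorems for quadratic forms in random variables having long-range dependence. *Probab. Theory Related Fields* **74** 213–240.

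[6] Friz, P. K., Gatheral, J. and Radoičić, R. (2020). Forests, cumulants, martingales. arXiv:2002.01448.

[7] Fukasawa, M. and Matsushita, K. (2020). Realized cumulants for martingales. arXiv:2010.08293.

[8] Giraitis, L. and Surgailis, D. (1986). Multivariate Appell polynomials and the central limit theorem. In *Dependence in Probability and Statistics* 21–71. Boston: Birkhäuser.

[9] Ho, H.-C. and Hsing, T. (1997). Limit theorems for functionals of moving averages. *Ann. Probab.* **25** 1636–1669.

[10] Jirak, M. (2020). A Berry–Esseen bound with (almost) sharp dependence conditions. arXiv:2008.07332.

[11] Jirak, M. (2026). Optimal nonuniform Berry–Esseen bound with sharp weak dependence. arXiv:2612.00524.

[12] Nourdin, I., Nualart, D. and Peccati, G. (2019). The Breuer–Major theorem in total variation: improved rates under minimal regularity. arXiv:1907.05230.

[13] Nourdin, I. and Peccati, G. (2015). The optimal fourth moment theorem. *Proc. Amer. Math. Soc.* **143** 3123–3133.

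[14] Nourdin, I., Peccati, G. and Podolskij, M. (2011). Quantitative Breuer–Major theorems. *Stochastic Process. Appl.* **121** 793–812.

[15] Nualart, D. and Zhou, H. (2018). Total variation estimates in the Breuer–Major theorem. arXiv:1807.09707.
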